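\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\BigSet}{Big}

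\begin{document}

\title{Hierarchically hyperbolic groups without spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a group acting freely and cocompactly on a product of two
regular trees whose stable commutator lengths are dense in $[0,\infty)$.
Hence the spectral gap theorems for hyperbolic groups, mapping class groups
and right-angled Artin groups do not extend to hierarchically hyperbolic
groups, even to cubical ones.

The proof rests on a two-sided estimate for stable commutator length, with
universal constants, valid in every cocompact lattice in a product of two
trees. We also exhibit a hierarchically hyperbolic group all of whose
hierarchical structures have arbitrarily small positive translation
lengths. This answers a question of Abbott, Hagen, Petyt and Zalloum.
\end{abstract}

\section{Introduction}

A group has a \emph{spectral gap} if there is an $\epsilon>0$ such that
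stable commutator length ($\scl$) takes no value in $(0,\epsilon)$. Gaps
are known to exist in free groups \cite{DH}, hyperbolic groups \cite{CF},
mapping class groups \cite{BBF}, right-angled Artin groups
\cite{FFT,Heuer}, right-angled Coxeter groups \cite{CH2} and $3$--manifold
groups \cite{CH1}. Apart from some $3$--manifold groups, the finitely
generated groups on this list are all \emph{hierarchically hyperbolic} in
the sense of Behrstock, Hagen and Sisto \cite{BHS1,BHS2}. This raises the
question of whether every hierarchically hyperbolic group (HHG) has a gap,
or at least every group that is hierarchically hyperbolic by virtue of a
cubulation with a factor system.

Our main theorem is that the gap already fails for a product of two trees.

\begin{introthm}\label{Thm:Main}
There is a group $\Lambda$ acting freely and cocompactly on a product of
two locally finite regular trees, preserving the factors, and there are
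elements $\gamma_n\in[\Lambda,\Lambda]$ such that
\[
\frac{1}{12(n+1)}\ \le\ \scl(\gamma_n)\ \le\ \frac{1}{2n}
\qquad\text{for all } n\ge1 .
\]
In particular, the values of $\scl$ on $[\Lambda,\Lambda]$ are dense in
$[0,\infty)$.
\end{introthm}

The group $\Lambda$ is a torsion-free HHG. It is the fundamental group of a
finite graph of finitely generated free groups, with all edge inclusions of
finite index. The two trees have even valence, so a product of two free
groups acts freely and cocompactly on the same square complex. That product
has a gap of $1/2$, by \cite{DH}.

The estimate in Theorem~\ref{Thm:Main} is an instance of a general one. By
a \emph{cocompact lattice} on $T_1\times T_2$, where $T_1$ and $T_2$ are
locally finite trees, we mean a discrete subgroup
$\Gamma\le\Aut(T_1)\times\Aut(T_2)$ that acts cocompactly. For
$g\in\Gamma$, the \emph{reversal number} $r_i(g)$ is the largest number of
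consecutive periods of the axis of $g$ in $T_i$ that an element of $\Gamma$
can map back into the axis with the opposite orientation. It is $\infty$ if
there is no largest number, or if $g$ has no axis in $T_i$; see
Definition~\ref{Def:Reversal}.

\begin{introthm}\label{Thm:Estimate}
Let $\Gamma$ be a cocompact lattice on $T_1\times T_2$, and suppose that
$g\in\Gamma$ has a positive power in $[\Gamma,\Gamma]$. Then
\[
\max_{i=1,2}\ \frac{1}{12\,(r_i(g)+1)}\ \le\ \scl(g)\ \le\
\frac{1}{2\,r_1(g)}+\frac{1}{2\,r_2(g)} ,
\]
where $1/\infty=0$ and $1/0=\infty$.
\end{introthm}

Thus $\scl(g)=0$ exactly when both reversal numbers are infinite, and
$\Gamma$ has a gap exactly when the finite values of $\min(r_1,r_2)$ on
such elements are bounded. This criterion also has positive consequences.
Call a subgroup $G\le\Aut(T)$ \emph{$k$--closed} if it contains every
automorphism that agrees with some element of $G$ on each ball of radius
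$k$ \cite{BEW}.

\begin{introcor}\label{Cor:Gap}
Let $\Gamma$ be a cocompact lattice on $T_1\times T_2$. If the closures of
its two projections are $k$--closed for some $k\ge1$, then $\Gamma$ has a
spectral gap, which is bounded below in terms of $k$ and the maximal
valence of the trees.
\end{introcor}

There is a second gap problem for HHGs. A hierarchical structure comes with
a family of hyperbolic spaces $\calC U$, and it is \emph{translation
discrete} if the positive stable translation lengths on these spaces are
bounded away from zero. Abbott, Hagen, Petyt and Zalloum showed that many
HHGs, even $\Z^2$, have structures that are not translation discrete. In
the last section of \cite{AHPZ} they ask whether this can always be
remedied by a different choice of structure. It cannot.

\begin{introthm}\label{Thm:Translation}
There is an HHG $E$ such that no HHG containing a copy of $E$ has a
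translation discrete structure.
\end{introthm}

This applies to $E$ itself, and to the acylindrically hyperbolic group
$E*\Z$.

\subsection*{Related results}

The standard finitely presented groups without a gap are central extensions
in which $\scl$ is half the absolute value of a rotation number. Examples
include the lift of Thompson's circle group and extensions of higher rank
lattices; see Calegari \cite[Chapter 5]{scl} and Heuer and L\"oh \cite{HL}.
The group $E$ of Theorem~\ref{Thm:Translation} is of this kind. It is an
HHG by the results on bounded extensions in \cite{AHPZ,FMS}, so an HHG
without a gap can be obtained quickly by combining known theorems
(Remark~\ref{Rem:E}). That example depends on a central element and on a
dense subgroup of a Lie group. Theorem~\ref{Thm:Main} needs a different
mechanism, since all translation lengths on trees are integers.

For groups acting on trees, Clay, Forester and Louwsma \cite{CFL} proved
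the bound $\scl(g)\ge1/12$ for ``well-aligned'' elements, and obtained gaps
for Baumslag--Solitar groups and bounds for acylindrical actions. The lower
bound in Theorem~\ref{Thm:Estimate} uses their quasimorphisms. Chen and
Heuer \cite{CH1} give sharp bounds when the edge groups are relatively
torsion-free, a condition that proper subgroups of finite index never
satisfy.

Caprace and Fujiwara \cite{CaF} and Iozzi, Pagliantini and Sisto \cite{IPS}
studied when a lattice in a product of trees has any non-trivial
quasimorphisms, by combining counting quasimorphisms with the rigidity
theory of Burger and Monod \cite{BM99,BM02}. Theorem~\ref{Thm:Estimate} is
a quantitative use of the same two ingredients, one element at a time. The
role of reversed overlaps of axes goes back to Bestvina and Fujiwara
\cite{BF}.

\subsection*{Methods}

If $m$ periods of the axis of $g$ can be reversed, then the product of
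$g^m$ with one of its conjugates fixes a vertex. The theorem of Burger and
Monod lets us work with quasimorphisms that vanish on such elements, and so
$\scl(g)$ is at most of order $1/m$. If $m+1$ periods cannot be reversed, a
counting quasimorphism gives a lower bound of the same order.

To prove Theorem~\ref{Thm:Main} we therefore need a lattice containing axes
whose direction can be detected, but only over many periods.
Corollary~\ref{Cor:Gap} shows that the closures of its projections cannot
both be defined by local conditions. We start from a lattice of Burger and
Mozes \cite{BMoz}, attach a loop at every vertex of one of its trees, and
pass to the universal cover. Lifting a lattice to the universal cover of a
graph is a known way of producing lattices in products of trees
\cite{BMZ,IPS}. For us, its use is that a geodesic in the new tree records
whether it crosses the same loop twice, however far apart the two crossings
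are. The axis of $\gamma_n$ repeats a loop after about $n$ periods, always
in the positive direction, and these repetitions are what prevent it from
being reversed.

\subsection*{An outline of the paper}

Section~\ref{Sec:Prelim} collects the results we quote.
Section~\ref{Sec:Rotation}, which is independent of the later sections,
proves Theorem~\ref{Thm:Translation}.

Section~\ref{Sec:Reversal} treats reversal numbers for an action on a
single tree. These results are applied to lattices in
Section~\ref{Sec:Lattices}, giving Theorem~\ref{Thm:Estimate} and
Corollary~\ref{Cor:Gap}.

The group $\Lambda$ is built in Section~\ref{Sec:Loops}. In
Section~\ref{Sec:Last} we define the elements $\gamma_n$ and compute their
reversal numbers.

\section{Preliminaries}\label{Sec:Prelim}

Here we fix notation and state the theorems that will be used without
proof.

\subsection*{Quasimorphisms and stable commutator length}

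Our reference is \cite[Chapter 2]{scl}. For $g\in[G,G]$, let $\cl(g)$ be
the least number of commutators with product $g$, and put
$\scl(g)=\lim\cl(g^n)/n$. The identity $\scl(g^n)=n\scl(g)$, $n\ge1$,
extends the definition to elements with a positive power in $[G,G]$. All
other elements are given the value $\infty$.

For $f\colon G\to\R$ write $\delta f(g,h)=f(g)+f(h)-f(gh)$. One calls $f$ a
\emph{quasimorphism} if its \emph{defect} $D(f)=\|\delta f\|_\infty$ is
finite, and \emph{homogeneous} if it is a homomorphism on each cyclic
subgroup. Homogeneous quasimorphisms are invariant under conjugation and
additive on commuting pairs. The \emph{homogenization}
$g\mapsto\lim f(g^n)/n$ of a quasimorphism $f$ is a homogeneous
quasimorphism of defect at most $2D(f)$.

\begin{theorem}[Bavard \cite{Bavard}]\label{Thm:Bavard}
If $g$ has a positive power in $[G,G]$, then
\[
\scl(g)=\sup_\varphi\frac{|\varphi(g)|}{2D(\varphi)},
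\]
where $\varphi$ ranges over the homogeneous quasimorphisms of non-zero
defect, and $\sup\emptyset=0$.
\end{theorem}

\subsection*{Lattices in products}

We write $H^2_b$ and $H^2_{cb}$ for bounded and continuous bounded
cohomology, with trivial real coefficients. The norm of a class is the
infimum of the supremum norms of the cocycles representing it.

\begin{theorem}[Burger--Monod]\label{Thm:BM}
Let $G_1$ and $G_2$ be compactly generated, locally compact, second
countable groups, and let $\Gamma\le G_1\times G_2$ be a cocompact lattice
whose images under both projections $\pr_i$ are dense.
\begin{enumerate}
\item Every class in $H^2_b(\Gamma)$ is the restriction of
$\pr_1^*\alpha_1+\pr_2^*\alpha_2$ for some $\alpha_i\in H^2_{cb}(G_i)$.
\item The restriction map $H^2_{cb}(G_1\times G_2)\to H^2_b(\Gamma)$
preserves norms.
\item If $G_1=G_2=\PSL_2(\R)$, then every homogeneous quasimorphism on
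$\Gamma$ is zero.
\end{enumerate}
\end{theorem}

These statements are found in \cite[Theorem 16]{BM02},
\cite[Proposition 8.6.2]{Monod} and \cite[Corollary 1.3]{BM99}
respectively.

Let $T$ be the $d$--regular tree. Color its edges by $1,\dots,d$ so that
all colors appear at each vertex. At every vertex, an automorphism of $T$
then induces a permutation of the colors. Let $U(\Alt_d)$ be the closed
subgroup of $\Aut(T)$ for which all these permutations are even.

\begin{theorem}[Burger--Mozes {\cite[Theorem 6.3]{BMoz}}]\label{Thm:BMoz}
For every sufficiently large even $d$, the group
$U(\Alt_d)\times U(\Alt_d)$ contains a torsion-free cocompact lattice with
dense projections to both factors.
\end{theorem}

\subsection*{Hierarchically hyperbolic groups}

The full definition is in \cite{BHS2}, and we need only part of it. An HHG
structure on a finitely generated group $G$ includes a $G$--set $\frakS$
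and, for each $U\in\frakS$, a hyperbolic geodesic space $\calC U$ with a
coarsely Lipschitz map $\pi_U\colon G\to\calC U$. Each $g\in G$ induces
isometries $\calC U\to\calC(gU)$, compatibly with multiplication, and the
maps $\pi_U$ are equivariant up to bounded error. If $gU=U$, put
\[
\tau_U(g)=\lim_{n\to\infty}\frac{d(x,g^nx)}{n},\qquad x\in\calC U .
\]
The structure is translation discrete if the non-zero numbers $\tau_U(g)$
have a positive lower bound. Let $\BigSet(g)$ be the set of $U\in\frakS$
for which $\pi_U(\langle g\rangle)$ is unbounded.

\begin{theorem}[Durham--Hagen--Sisto \cite{DHS}]\label{Thm:DHS}
If $g$ has infinite order, then $\BigSet(g)$ is finite, and there are
$U\in\BigSet(g)$ and $n\ge1$ such that $g^nU=U$ and $\tau_U(g^n)>0$.
\end{theorem}

A group acting properly and cocompactly on a product of two proper
hyperbolic geodesic spaces, preserving the factors, is an HHG
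\cite{BHS2,Hughes}. So is a free product of two HHGs \cite{BHS2}, and so is
a central extension of an HHG by $\Z$ with bounded Euler class
\cite[Theorem 1.3]{FMS} (the case of kernel $\Z$ is due to \cite{AHPZ}).

Finally, if a group acts on a hyperbolic geodesic space and fixes a point
at infinity, then it has a homogeneous \emph{Busemann quasimorphism}
$\beta$, which is non-zero precisely on the loxodromic elements
\cite[Section 4.1]{Manning}. In fact $|\beta(g)|$ is the stable translation
length of $g$. Indeed, for loxodromic $g$ the fixed point is an end of a
quasi-axis, so the values of a horofunction at $x$ and $g^nx$ differ by
$\pm d(x,g^nx)$, up to an error independent of $n$.

\section{Rotation numbers and translation lengths}\label{Sec:Rotation}

This section proves Theorem~\ref{Thm:Translation}. As in \cite{FMS}, a
central element gives rise to a Busemann quasimorphism in any hierarchical
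structure. We choose a group in which, up to scale, there is only one
candidate for it.

Let $P=\PSL_2(\R)$, let $\widetilde P$ be its universal cover, and let $z$
generate the center of $\widetilde P$. The lift of the action of $P$ on the
circle defines the rotation number $\rot\colon\widetilde P\to\R$. This is a
continuous homogeneous quasimorphism of defect $1$, and we may assume that
$\rot(z)=1$.

Fix an irreducible cocompact lattice $\Delta\le P\times P$; every
finite-index subgroup of $\Delta$ has dense projections to both factors.
Let $E$ be the preimage of $\Delta$ in $\widetilde P\times P$. We regard
$z$ as a central element of $E$, and $\rot$ as a function on $E$. The group
$\Delta$ acts properly and cocompactly on $\mathbb H^2\times\mathbb H^2$,
and the Euler class of $E\to\Delta$ is bounded because it comes from an
action on the circle. Hence $E$ is an HHG.

\begin{lemma}\label{Lem:Rot}
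Let $E_0\le E$ have finite index. Every homogeneous quasimorphism on $E_0$
is a multiple of $\rot$, and $\rot$ takes arbitrarily small positive values
on $E_0$.
\end{lemma}

\begin{proof}
Write $E_0\cap\langle z\rangle=\langle z^N\rangle$ with $N\ge1$, and let
$\Delta_0$ be the image of $E_0$ in $\Delta$. If $\beta$ is a homogeneous
quasimorphism on $E_0$, then $\beta-\frac1N\beta(z^N)\rot$ vanishes on the
central subgroup $\langle z^N\rangle$. It therefore descends to a
homogeneous quasimorphism on $\Delta_0$, which is zero by
Theorem~\ref{Thm:BM}(3).

Let $\epsilon>0$. The set $\rot^{-1}((0,\epsilon))$ is open and non-empty,
and so is its image in $P$. Since $\Delta_0$ projects densely to $P$, there
is a $g\in E_0$ with $\rot(g)=q+\theta$, where $q\in\Z$ and
$0<\theta<\epsilon$. The element $g^Nz^{-Nq}\in E_0$ has rotation number
$N\theta\in(0,N\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Translation}]
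Let $G\ge E$ be an HHG, with any structure $\frakS$. For $h\in E$, the
coset $h\langle z\rangle=\langle z\rangle h$ is at finite Hausdorff
distance from $\langle z\rangle$ in $G$. It follows that $E$ permutes
$\BigSet(z)$. By Theorem~\ref{Thm:DHS}, there is a $U\in\BigSet(z)$ whose
stabilizer $E_0$ in $E$ has finite index, and a power $z^n\in E_0$ that is
loxodromic on $\calC U$.

As $E_0$ commutes with $z^n$, it fixes the attracting point of $z^n$. Let
$\beta$ be the associated Busemann quasimorphism. Lemma~\ref{Lem:Rot} gives
$\beta=c\rot$, and $c\ne0$ because $\beta(z^n)\ne0$. Thus
$\tau_U(g)=|c\rot(g)|$ for all $g\in E_0$. By the same lemma, this function
takes arbitrarily small positive values.
\end{proof}

\begin{remark}\label{Rem:E}
The projection of $E$ to $\widetilde P$ is dense, so $\rot$ has defect $1$
on $E$. By Lemma~\ref{Lem:Rot}, the finitely generated group $E$ has finite
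abelianization, and Theorem~\ref{Thm:Bavard} gives $\scl=|\rot|/2$. Hence
$E$ has no spectral gap. This is the computation of
\cite[Example 5.38]{scl} and \cite{HL}, for a different lattice.
\end{remark}

\section{Reversal numbers}\label{Sec:Reversal}

Throughout this section a group $G$ acts on a simplicial tree $T$. An
element is \emph{elliptic} if it fixes a vertex or inverts an edge.
Otherwise it is \emph{hyperbolic}, and translates along an axis, which we
orient in the direction of translation. We define reversal numbers, relate
them to quasimorphisms, and bound their finite values when $G$ is
$k$--closed.

\begin{definition}\label{Def:Reversal}
Let $g\in G$ be hyperbolic. Its \emph{reversal number} $r(g)$ is the
supremum of the integers $m\ge0$ for which there are vertices $x,y$ on the
axis of $g$ and an element $h\in G$ with
\begin{equation}\label{Eq:Reverse}
hx=y\qquad\text{and}\qquad hg^mx=g^{-m}y .
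\end{equation}
For elliptic $g$ we put $r(g)=\infty$.
\end{definition}

If \eqref{Eq:Reverse} holds for $m$, then it holds for all smaller
non-negative integers. The condition involves $h$ only through the images
of two vertices. So, when $T$ is locally finite, $r(g)$ is unchanged if $G$
is replaced by the closure of its image in $\Aut(T)$.

\subsection*{Bounds on quasimorphisms}

\begin{lemma}\label{Lem:Upper}
Let $\varphi$ be a homogeneous quasimorphism on $G$ that vanishes on
elliptic elements. If $m$ is an integer with $1\le m\le r(g)$, then
$|\varphi(g)|\le D(\varphi)/(2m)$.
\end{lemma}

\begin{proof}
We may assume that $g$ is hyperbolic. Choose $x,y,h$ as in
\eqref{Eq:Reverse}. The element $u=(h^{-1}g^mh)g^m$ fixes $x$, so
$\varphi(u)=0$. Therefore
\[
2m|\varphi(g)|=|\varphi(h^{-1}g^mh)+\varphi(g^m)-\varphi(u)|
\le D(\varphi).\qedhere
\]
\end{proof}

The defect bound in the next lemma is \cite[Theorem 6.6]{CFL}. We include
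the short proof by medians from \cite[Section 4]{FFT}.

\begin{lemma}\label{Lem:Lower}
If $r(g)<\infty$, then $G$ has a homogeneous quasimorphism $\varphi$ with
$D(\varphi)\le6$ and $\varphi(g)=1/(r(g)+1)$.
\end{lemma}

\begin{proof}
Let $n=r(g)+1$, let $x$ be a vertex on the axis of $g$, and let $\sigma$ be
the oriented segment $[x,g^nx]$. For vertices $u,v$, let $c(u,v)$ be the
largest number of edge-disjoint $G$--translates of $\sigma$ that lie in
$[u,v]$ and point from $u$ to $v$. Put $\omega(u,v)=c(u,v)-c(v,u)$. This
function is antisymmetric and $G$--invariant.

Suppose $p\in[u,v]$. In an edge-disjoint family of subsegments of $[u,v]$,
at most one member has $p$ in its interior. Thus
$0\le c(u,v)-c(u,p)-c(p,v)\le1$, and so
\[
|\omega(u,v)-\omega(u,p)-\omega(p,v)|\le1 .
\]
Taking $p$ to be the median of three vertices $u,v,w$, we obtain
$|\omega(u,v)+\omega(v,w)+\omega(w,u)|\le3$. Hence $h\mapsto\omega(x,hx)$
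has defect at most $3$, and its homogenization $\varphi$ has defect at most
$6$.

For $j\ge1$ we have $c(x,g^{jn}x)=j$. We also have $c(g^{jn}x,x)=0$, since
a translate of $\sigma$ pointing backwards along the axis would give
\eqref{Eq:Reverse} with $m=n$. Therefore $\varphi(g)=1/n$.
\end{proof}

\subsection*{Groups defined by local conditions}

\begin{proposition}\label{Prop:Closed}
Suppose that $G\le\Aut(T)$ is $k$--closed, where $k\ge1$, and that balls of
radius $2k$ in $T$ have at most $b$ vertices. If $r(g)\ge b!$, then
$r(g)=\infty$.
\end{proposition}

\begin{proof}
We may assume that $g$ is hyperbolic, with translation length $\ell$. Put
$m=b!$. Label the vertices of the axis consecutively as $x_t$, $t\in\Z$, so
that $gx_t=x_{t+\ell}$ and so that, for some $h\in G$ and $c\in\Z$,
\[
hx_t=x_{c-t}\qquad(0\le t\le m\ell).
\]
The element $h_j=g^jhg^j$ satisfies $h_jx_t=x_{c-t}$ for
$-j\ell\le t\le(m-j)\ell$. In particular $h_0,\dots,h_m$ all map the ball
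$B$ of radius $2k$ about $x_0$ onto the ball of radius $2k$ about $x_c$.
Two of them, say $h_i$ and $h_{i+q}$ with $q\ge1$, must agree on $B$.

For $s\in\Z$ put $u_s=g^{sq}h_ig^{sq}$ and $t_s=-sq\ell$. Then
$u_sx_t=x_{c-t}$ for $t_s\le t\le t_{s-1}$. Moreover, $u_s$ agrees with
$u_{s+1}=g^{sq}h_{i+q}g^{sq}$ on the ball $B_s=g^{-sq}B$ about $x_{t_s}$.
Consequently $u_sx_t=x_{c-t}$ also holds for $t=t_s-1$.

Let $V_s$ be the set of vertices whose nearest point on the axis is some
$x_t$ with $t_s\le t<t_{s-1}$. These sets partition the vertices of $T$.
Define $u$ to be $u_s$ on $V_s$. For $t$ in this range, $u_s$ takes $x_t$
and its two neighbors on the axis to $x_{c-t}$ and its two neighbors on the
axis. It therefore takes the subtree hanging from the axis at $x_t$ onto
the one hanging at $x_{c-t}$. So $u$ is an automorphism of $T$ that
reverses the whole axis.

Let $B'$ be a ball of radius $k$. The indices $s$ for which $B'$ meets
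$V_s$ form an interval. If $B'$ meets both $V_s$ and $V_{s+1}$, then it
contains $x_{t_s}$. In that case $B'\subseteq B_s$, and $u_s=u_{s+1}$ on
$B'$. Thus $u$ agrees with a single $u_s$ on $B'$. As $G$ is $k$--closed we
have $u\in G$, and so $r(g)=\infty$.
\end{proof}

\section{Lattices in products of two trees}\label{Sec:Lattices}

Let $\Gamma$ be a cocompact lattice on $T_1\times T_2$, and let $G_i$ be
the closure of its projection to $\Aut(T_i)$. The group $G_i$ is locally
compact and second countable. It acts cocompactly on $T_i$ with compact
open stabilizers, so it is compactly generated. Since $G_1\times G_2$ acts
properly on $T_1\times T_2$, the group $\Gamma$ is a cocompact lattice in
it, and Theorem~\ref{Thm:BM} applies. We use that theorem to decompose a
quasimorphism on $\Gamma$ into pieces that satisfy the hypothesis of
Lemma~\ref{Lem:Upper}, keeping track of defects. The first step is
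standard.

\begin{lemma}\label{Lem:Primitive}
Every continuous $2$--cocycle $c\colon G_i\times G_i\to\R$ equals
$\delta f$ for a continuous function $f\colon G_i\to\R$.
\end{lemma}

\begin{proof}
Let $\widehat G$ be the central extension $\R\times G_i$ with product
$(s,g)(t,h)=(s+t+c(g,h),gh)$. A section $g\mapsto(-f(g),g)$ is a
homomorphism exactly when $c=\delta f$. Over a compact subgroup $K$ there
is a continuous homomorphic section, given by $f(g)=\int_Kc(g,h)\,dh$ for
the Haar probability measure. It is unique, because $K$ has no non-zero
continuous homomorphism to $\R$. By uniqueness, these sections are
compatible with inclusions of compact subgroups and with conjugation in
$\widehat G$.

The action on the barycentric subdivision of $T_i$ presents $G_i$ as the
fundamental group of a graph of compact open subgroups. Lift the vertex
groups by their unique sections, and lift the stable letters arbitrarily.
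The compatibility just noted shows that the defining relations hold in
$\widehat G$. The resulting homomorphic section over $G_i$ is continuous on
an open subgroup, and hence continuous.
\end{proof}

\begin{proposition}\label{Prop:Split}
Let $\varphi$ be a homogeneous quasimorphism on $\Gamma$, and let
$\epsilon>0$. Then
\[
\varphi=\varphi_1\circ\pr_1+\varphi_2\circ\pr_2+\chi ,
\]
where $\chi\colon\Gamma\to\R$ is a homomorphism and $\varphi_i$ is a
homogeneous quasimorphism on $G_i$ that vanishes on elliptic elements and
has defect at most $2(D(\varphi)+\epsilon)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{Thm:BM}, the class $[\delta\varphi]\in H^2_b(\Gamma)$ is
the restriction of a class $\alpha=\pr_1^*\alpha_1+\pr_2^*\alpha_2$ of norm
at most $D(\varphi)$. The restriction of $\alpha$ to the subgroup $G_i$ is
$\alpha_i$, so $\alpha_i$ also has norm at most $D(\varphi)$. Represent it
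by a continuous cocycle bounded by $D(\varphi)+\epsilon$. By
Lemma~\ref{Lem:Primitive}, this cocycle is $\delta f_i$ for a continuous
quasimorphism $f_i$.

The homogenization $\varphi_i$ of $f_i$ has the required defect. An
elliptic element lies in a compact subgroup, on which $f_i$ is bounded, so
$\varphi_i$ vanishes on it. Finally, there is a bounded function $b$ on
$\Gamma$ such that
\[
\chi=\varphi-f_1\circ\pr_1-f_2\circ\pr_2-b
\]
satisfies $\delta\chi=0$. Homogenizing this equation gives the stated
formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Estimate}]
Every homomorphism $\Gamma\to\R$ vanishes on $g$. If $r_i(g)$ is finite,
the quasimorphism that Lemma~\ref{Lem:Lower} provides for the action on
$T_i$ is therefore not a homomorphism. Theorem~\ref{Thm:Bavard} now gives
the lower bound.

For the upper bound we may assume that both reversal numbers are positive.
Choose integers $m_i$ with $1\le m_i\le r_i(g)$. For any homogeneous
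quasimorphism $\varphi$ on $\Gamma$ and any $\epsilon>0$,
Proposition~\ref{Prop:Split} and Lemma~\ref{Lem:Upper} give
\[
|\varphi(g)|\le|\varphi_1(\pr_1g)|+|\varphi_2(\pr_2g)|
\le(D(\varphi)+\epsilon)\Big(\frac1{m_1}+\frac1{m_2}\Big).
\]
Letting $\epsilon\to0$ and applying Theorem~\ref{Thm:Bavard}, we find that
$\scl(g)\le\frac1{2m_1}+\frac1{2m_2}$. Take $m_i=r_i(g)$ if this is finite,
and let $m_i\to\infty$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Gap}]
Both trees have bounded valence, by cocompactness. Let $b$ bound the number
of vertices in their balls of radius $2k$. If $0<\scl(g)<\infty$, then some
$r_i(g)$ is finite, by the upper bound in Theorem~\ref{Thm:Estimate}.
Proposition~\ref{Prop:Closed}, applied to $G_i$, shows that
$r_i(g)+1\le b!$. The lower bound then gives $\scl(g)\ge1/(12\,b!)$.
\end{proof}

\section{Attaching loops to a tree}\label{Sec:Loops}

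We now construct $\Lambda$ and describe its orbits on segments. Fix an even
$d\ge6$ and a lattice $\Gamma$ as in Theorem~\ref{Thm:BMoz}. Denote the two
$d$--regular trees on which it acts by $T$ and $S$. Density of the
projections is used only through the following lemma.

\begin{lemma}\label{Lem:Extend}
Every isomorphism between two finite subtrees of $T$ with all valences at
most $4$ is induced by an element of $\Gamma$. The same holds for $S$.
\end{lemma}

\begin{proof}
At each vertex of its domain, the isomorphism prescribes the images of at
most four colors. Since $d\ge6$, these data extend to an even permutation,
which we use to extend the isomorphism over the remaining edges at that
vertex. Continue outwards. At each later vertex the image of only one color
is prescribed, and we can again choose an even permutation. This produces
an extension in $U(\Alt_d)$. By density, some element of $\Gamma$ agrees
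with it on the given finite subtree.
\end{proof}

Let $V$ be the vertex set of $T$, and let $F$ be the free group with basis
$V$. The action of $\Gamma$ on $V$ extends to an action on $F$, and we
define
\[
\Lambda=F\rtimes\Gamma .
\]
Let $Y$ be the graph obtained from $T$ by attaching one oriented loop at
each vertex. Since $T$ is a maximal tree in $Y$, we may identify $\pi_1(Y)$
with $F$, the loop at $v$ corresponding to the generator $v$. The universal
cover $X$ of $Y$ is the $(d+2)$--regular tree with vertex set $F\times V$.
It has an edge between $(f,v)$ and $(f,v')$ whenever $v$ and $v'$ are
adjacent in $T$, and an edge from $(f,v)$ to $(fv,v)$ lying over the loop
at $v$.

The group $\Lambda$ acts on $X$ by
\[
(fh)\cdot(f',v)=(f\,h(f'),\,h(v))\qquad(f\in F,\ h\in\Gamma).
\]
Here $F$ is the deck group, and the induced action of $\Gamma$ on $Y$
preserves the orientations of the loops. We let $\Lambda$ act on $S$
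through the quotient $\Lambda\to\Gamma$.

\begin{lemma}\label{Lem:Lattice}
The action of $\Lambda$ on $X\times S$ is free, and makes $\Lambda$ a
cocompact lattice on $X\times S$.
\end{lemma}

\begin{proof}
Being torsion-free and discrete, $\Gamma$ acts freely on $T\times S$. If
$fh$ fixes a vertex $((f',v),s)$, then $h$ fixes $(v,s)$. So $h=1$, and
then $f=1$. Hence $\Lambda$ embeds as a discrete subgroup of
$\Aut(X)\times\Aut(S)$, and point stabilizers are finite. They are trivial
because $\Lambda$, like $F$ and $\Gamma$, is torsion-free. The quotient is
$(Y\times S)/\Gamma$. It is compact, since $Y\times S$ is locally finite
and has the same vertices as $T\times S$.
\end{proof}

The \emph{word} of an oriented geodesic in $X$ lists, in order, the loops
crossed by its image in $Y$. We write the \emph{positive letter} $v$ if the
loop at $v$ is crossed forwards, and the \emph{negative letter} $v^{-1}$ if
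it is crossed backwards. Between loops the image follows geodesics of $T$.
So the image of a segment is determined by its word and the images of its
endpoints.

\begin{lemma}\label{Lem:Orbits}
Two oriented segments of $X$ are in the same $\Lambda$--orbit if and only
if their images in $Y$, as edge paths, are in the same $\Gamma$--orbit. In
particular, the property of having a word with a repeated positive letter
is $\Lambda$--invariant.
\end{lemma}

\begin{proof}
The covering $X\to Y$ is equivariant with respect to $\Lambda\to\Gamma$,
and two lifts of one path differ by an element of $F$. This proves the
first statement. An element of $\Gamma$ changes the word of a path by
applying a permutation of $V$ to its letters and keeping their signs, which
proves the second.
\end{proof}

\section{Proof of the main theorem}\label{Sec:Last}

We keep the notation of Section~\ref{Sec:Loops}. In view of
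Lemma~\ref{Lem:Lattice}, what remains of Theorem~\ref{Thm:Main} is the
following.

\begin{theorem}\label{Thm:NoGap}
For each $n\ge1$ there is an element $\gamma_n\in[\Lambda,\Lambda]$ with
\[
\frac1{12(n+1)}\le\scl(\gamma_n)\le\frac1{2n}.
\]
The values of $\scl$ on $[\Lambda,\Lambda]$ are dense in $[0,\infty)$.
\end{theorem}

We first define $\gamma_n$ and find its axis in $X$.
Propositions~\ref{Prop:AtLeast} and~\ref{Prop:AtMost} then show that its
reversal number $r_X(\gamma_n)$ on this tree is exactly $n$.

\subsection*{The elements and their axes}

Choose a line in $T$, with consecutive vertices $q_j$. By
Lemma~\ref{Lem:Extend} there are $u,u'\in\Gamma$ with $uq_j=q_{j+1}$ and
$u'q_j=q_{-j}$ for $|j|\le4$. The commutator $g=uu'u^{-1}u'^{-1}$ takes
$q_0,q_1,q_2$ to $q_2,q_3,q_4$. It is therefore hyperbolic on $T$, with
translation length $2$. Label the vertices of its axis consecutively as
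$p_j$, so that $gp_j=p_{j+2}$.

Choose three distinct neighbors $a_0,b_0,c_0$ of $p_0$ that are not on this
axis, and let $a_i,b_i,c_i$ be their images under $g^i$. These are
neighbors of $p_{2i}$, and the vertices $a_i,b_i,c_i$ $(i\in\Z)$ are all
distinct. Fix $n\ge1$. Regarding vertices as generators of $F$, define
\[
w_i=a_i\,b_i^{-1}\,a_{i+n}\,c_{i+n}^{-1}\in F
\qquad\text{and}\qquad
\gamma=\gamma_n=w_0\,g\in\Lambda .
\]
By Lemma~\ref{Lem:Extend}, $\Gamma$ is transitive on $V$, so the generators
of $F$ are all conjugate in $\Lambda$. Hence $w_0\in[\Lambda,\Lambda]$. As
$g$ is a commutator, $\gamma\in[\Lambda,\Lambda]$ as well.

Let $x=(1,p_0)\in X$, so that $\gamma x=(w_0,p_2)$. The segment
$[\gamma^ix,\gamma^{i+1}x]$ has word $w_i$, and its image in $Y$ runs from
$p_{2i}$ to $p_{2i+2}$. At the point $\gamma^{i+1}x$, the images of two
consecutive segments join up to form the geodesic of $T$ from $c_{i+n}$ to
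$a_{i+1}$, which does pass through $p_{2i+2}$. So there is no backtracking,
and the union of these segments is the axis $L$ of $\gamma$. Its word is
\[
W=\cdots w_{-1}\,w_0\,w_1\cdots .
\]
The oppositely oriented line $\overline L$ has the word
\[
W^{-1}=\cdots w_1^{-1}\,w_0^{-1}\,w_{-1}^{-1}\cdots,
\qquad\text{where}\quad
w_j^{-1}=c_{j+n}\,a_{j+n}^{-1}\,b_j\,a_j^{-1}.
\]

\subsection*{Reversing the axis}

\begin{proposition}\label{Prop:AtLeast}
We have $r_X(\gamma)\ge n$.
\end{proposition}

\begin{proof}
Let $K\subseteq T$ be the subtree consisting of the path from $p_0$ to
$p_{4n-2}$, the leaves $a_i,b_i$ for $0\le i<n$, and the leaves $a_i,c_i$
for $n\le i<2n$. Its valences are at most $4$. Embed it in $T$ by
$p_j\mapsto p_{-j}$ and
\begin{align*}
a_i&\mapsto c_{-i}, & b_i&\mapsto a_{-i} &&(0\le i<n),\\
a_i&\mapsto b_{-i}, & c_i&\mapsto a_{-i} &&(n\le i<2n).
\end{align*}
By Lemma~\ref{Lem:Extend}, this embedding is induced by some $h\in\Gamma$.
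For $0\le i<n$ we have
\[
h(w_i)=c_{-i}\,a_{-i}^{-1}\,b_{-i-n}\,a_{-i-n}^{-1}=w_{-i-n}^{-1}.
\]
The image of $[x,\gamma^nx]$ in $Y$ runs from $p_0$ to $p_{2n}$ and has
word $w_0\cdots w_{n-1}$. So $h$ carries it to the non-backtracking path
$\eta$ from $p_0$ to $p_{-2n}$ with word
\[
w_{-n}^{-1}\,w_{-n-1}^{-1}\cdots w_{-2n+1}^{-1}.
\]
This is a subword of $W^{-1}$. Its first letter is $c_0$, and the letter of
$W^{-1}$ that follows it is $c_{-n}$. The image of $\overline L$ arrives at
the vertices $c_0$ and $c_{-n}$ from their neighbors $p_0$ and $p_{-2n}$.
Hence $\eta$ is the image of a subsegment of $\overline L$. By
Lemma~\ref{Lem:Orbits}, an element of $\Lambda$ takes $[x,\gamma^nx]$ to
this subsegment, which gives \eqref{Eq:Reverse} with $m=n$.
\end{proof}

\begin{proposition}\label{Prop:AtMost}
We have $r_X(\gamma)\le n$.
\end{proposition}

\begin{proof}
Number the letters of $W$ so that $w_i$ occupies positions
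$4i+1,\dots,4i+4$. The positive letter $a_{i+n}$ occurs in position $4i+3$,
and again $4n-2$ places later, as the first letter of $w_{i+n}$. Therefore
any $4n+2$ consecutive letters of $W$ include a repeated positive letter.
For every vertex $y$ of $L$, the word of $[y,\gamma^{n+1}y]$ consists of
$4n+4$ consecutive letters of $W$, so it has such a repetition.

On the other hand, the positive letters of $W^{-1}$ are the $b_j$ and the
$c_j$, and each occurs exactly once. By Lemma~\ref{Lem:Orbits}, no element
of $\Lambda$ takes $[y,\gamma^{n+1}y]$ to a subsegment of $\overline L$.
Thus \eqref{Eq:Reverse} fails for $m=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:NoGap}]
The two propositions give $r_X(\gamma_n)=n$. By Lemma~\ref{Lem:Extend},
every segment of $S$ is reversed by some element of $\Gamma$, so the
reversal number of $\gamma_n$ on $S$ is infinite. The group $\Lambda$ is a
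cocompact lattice on $X\times S$ by Lemma~\ref{Lem:Lattice}, and
Theorem~\ref{Thm:Estimate} yields
\[
\frac1{12(n+1)}\le\scl(\gamma_n)\le\frac1{2n}.
\]
The numbers $\scl(\gamma_n^j)=j\scl(\gamma_n)$, $j\ge0$, form an arithmetic
progression with positive step at most $1/(2n)$. The union of these
progressions over all $n$ is dense in $[0,\infty)$.
\end{proof}

\end{document}
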